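\documentclass[11pt]{amsart}
\usepackage[hmargin=32mm, vmargin=27mm, includefoot, twoside]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{xspace}
\usepackage[colorlinks]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{addendum}[prop]{Addendum}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\sepa}{\nobreak\vskip1.5mm\nobreak
\begin{center}\vrule height 1pt width.2\hsize\,.\,\vrule height 1pt width.2\hsize\end{center}\vskip4mm}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\se}{\subseteq}
\newcommand{\inv}{^{-1}}
\newcommand{\bd}{\partial}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\cat}{{\upshape CAT(0)}\xspace}
\DeclareMathOperator{\Isom}{Is}

\begin{document}
\title[A short proof of the decomposition theorems]{Isometry groups of non-positively curved spaces:\\ a short proof of the decomposition theorems}
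\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Non-positive curvature, \cat space, locally compact group, de Rham decomposition, symmetric space}

\begin{abstract}
We give a short proof of the theorems of Caprace and Monod that split a proper \cat space and its isometry group
into Euclidean, simple Lie and totally disconnected parts. Uniqueness of the de Rham decomposition and the
recognition of symmetric spaces are each reduced to an elementary inequality for Busemann functions. The de Rham
theorem for boundary-minimal spaces is obtained without any assumption on dimension.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The isometries of a proper \cat space $X$ form a locally compact group $\Isom(X)$. Euclidean spaces, symmetric
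spaces and locally finite trees display three very different behaviours of this group. P.-E.~Caprace and
N.~Monod~\cite{CM} discovered that, under mild hypotheses, the general case is a product of these three.

Their structure theorem has two forms: one for spaces with extensible geodesics (Theorem~1.1 in~\cite{CM}), and a
general one on which the first depends (Theorem~1.6 and Addendum~1.8 there). This note proves both in full. Two steps
account for most of the weight of the original argument:

\begin{itemize}
\item[(I)] The uniqueness of the splitting into irreducible factors. It is obtained in~\cite{CM} by modifying the
proof of the de Rham theorem of Foertsch--Lytchak~\cite{FL}.

\item[(II)] The identification of the Lie factors with symmetric spaces. It is obtained by studying in turn the
action of split tori, the building at infinity and the branching of geodesics, the last with arguments of
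B.~Leeb~\cite{Leeb}.
\end{itemize}

We replace each of them by a direct argument of about a page. The lemma that settles~(I) also shortens the
group-theoretic part. We state the geodesically complete case in~\S\,\ref{sec:intro:complete} and the general case
in~\S\,\ref{sec:intro:general}.

%================================================================================
\subsection{Geodesically complete spaces}\label{sec:intro:complete}
A \cat space is \textbf{geodesically complete} if each of its non-trivial segments lies on a geodesic line.

\begin{thm}[Caprace--Monod]\label{thm:complete}
Suppose that the proper \cat space $X$ is geodesically complete, and that $\Isom(X)$ is cocompact and fixes no point
of $\bd X$. Then there is a splitting, preserved by all isometries and with possibly trivial factors,
$$X = M\times \RR^n\times Y,$$
in which $M$ is a symmetric space of non-compact type, $\Isom(Y)$ is totally disconnected and every isometry of $Y$
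is semi-simple.

Moreover, call the fixed point set of the stabiliser $\Isom(Y)_y$ the cell supporting $y\in Y$. These cells are convex
and form an equivariant locally finite decomposition of $Y$.
\end{thm}

Local finiteness means that the points of a bounded set are supported by finitely many cells; see
Remark~\ref{rem:cells}.

\bigskip

\noindent\textbf{Recognising symmetric spaces.}
Step~(II) is the following statement (compare Theorem~7.4(iii) in~\cite{CM}).

\begin{thm}\label{thm:symmetric}
Let $S$ be a connected centre-free semi-simple Lie group without compact factors. If $S$ acts continuously, properly
and cocompactly by isometries on a geodesically complete proper \cat space $X$, then the action is transitive and
$X$ is a symmetric space of non-compact type.
\end{thm}

We prove transitivity first. If a point lies outside an orbit, prolong a shortest segment from the orbit to that
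point into a ray. Some one-parameter subgroup decreases the Busemann function of this ray at a linear rate, and
hence shortens the segment. Once the action is transitive, the Cartan involution determines the metric. Geodesic
completeness is essential, as shown by examples of Monod--Py~\cite{MP}.

\sepa

%================================================================================
\subsection{General proper spaces}\label{sec:intro:general}
An isometric action is \textbf{minimal} if it preserves no non-empty closed convex subset other than the whole
space. A space is \textbf{irreducible} if it is not a product of two spaces with more than one point. A topological
group is \textbf{irreducible} if none of its open subgroups of finite index is a direct product of two non-trivial
closed subgroups. A subgroup is \textbf{ascending} if it starts a well-ordered chain of subgroups ending with the whole
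group, each normal in the next, with unions at limit ordinals. Normal and subnormal subgroups are examples.

\begin{thm}[Caprace--Monod]\label{thm:main}
Let $X$ be a proper \cat space whose Tits boundary has finite dimension and contains no $\Isom(X)$-fixed point.

Then $\Isom(X)$ acts minimally on a canonical closed convex subset $X'\se X$. The group $G=\Isom(X')$ has an open
characteristic subgroup of finite index which splits canonically as
\begin{equation}\label{eq:group}
G^* = S_1\times\cdots\times S_p\times\big(\RR^n\rtimes\mathbf{O}(n)\big)\times D_1\times\cdots\times D_q
\qquad (p,q,n\geq 0).
\end{equation}
Each $S_i$ is an almost connected centre-free simple Lie group and each $D_j$ is totally disconnected. Every direct
factor of $G^*$ is a product of some of the factors in~\eqref{eq:group}.

Let further $N$ be a non-trivial ascending subgroup of $D_j$ (for instance $D_j$ itself), a lattice in such a subgroup,
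or a non-trivial ascending subgroup of such a lattice. Then $N$ is irreducible, and both its amenable radical and its
centraliser in $D_j$ are trivial.
\end{thm}

\begin{addendum}\label{addendum}
The splitting~\eqref{eq:group} comes from a canonical splitting
$$X' = X_1\times\cdots\times X_p\times\RR^n\times Y_1\times\cdots\times Y_q$$
with $S_i=\Isom(X_i)$ and $D_j=\Isom(Y_j)$. The spaces $X_i$ and $Y_j$ are irreducible, their isometry groups act
minimally, and $G/G^*$ is a group of permutations of mutually isometric factors.
\end{addendum}

\bigskip

\noindent\textbf{Uniqueness of factors.}
A \cat space $X$ is \textbf{boundary-minimal} if $X$ is its only non-empty closed convex subset with boundary
$\bd X$. Step~(I) is the next result. It is Theorem~1.9 in~\cite{CM} when $\bd X$ has finite dimension; our proof does
not need that hypothesis.

\begin{thm}\label{thm:deRham}
A boundary-minimal proper \cat space splits as $\RR^n\times Z_1\times\cdots\times Z_m$, where each $Z_i$ is
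irreducible and is neither a point nor a line. The splitting is unique up to the order of the $Z_i$. Every isometry
is the product of an isometry of $\RR^n$ and of isometries $Z_i\to Z_{\sigma(i)}$, for some permutation $\sigma$.
\end{thm}

The key observation is that the flow along the rays of an \emph{affine} Busemann function is an isometric embedding.
Boundary-minimality makes it surjective, so it is a Euclidean translation. On the other hand, two incompatible
splittings always produce an affine Busemann function.

\bigskip

\noindent\textbf{Large subgroups.}
A group of isometries is \textbf{geometrically dense} if it acts minimally and fixes no point at infinity. The
algebraic assertions of Theorem~\ref{thm:main} come from the following statement, which corresponds to Theorems~1.10
and~1.13 in~\cite{CM} together with a case of Theorem~2.4 in~\cite{CMd}.

\begin{thm}\label{thm:dense}
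Let $X$ be an irreducible proper \cat space, other than a point or a line, with $\bd X$ of finite dimension. Let
$H<\Isom(X)$ be geometrically dense.
\begin{enumerate}
\item $H$ is irreducible, and its amenable radical and its centraliser in $\Isom(X)$ are trivial.\label{pt:alg}
\item Non-trivial ascending subgroups of $H$ are geometrically dense.\label{pt:asc}
\item Closed subgroups of finite invariant covolume in $H$ are geometrically dense.\label{pt:lat}
\end{enumerate}
\end{thm}

\sepa

\noindent\textbf{Relation to earlier work.}
No statement of~\cite{CM} or~\cite{CMd} is assumed. Beyond textbook material on \cat spaces and Lie groups, we use
the three results listed at the end of Section~\ref{sec:notation}, all of which the original proof uses as well. We
do not need the arguments of~\cite{FL}, the theorems of Adams--Ballmann~\cite{AB} and Karlsson--Margulis~\cite{KM},
the splitting theorem of~\cite{Monod}, or any building. For later accounts of the theory, see~\cite{CapraceLN}
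and~\cite{Duchesne}.

Several ideas are nevertheless borrowed. The general plan, to split the space first and then study normal subgroups
on each factor, is that of~\cite{CM}. Section~\ref{sec:cores} condenses arguments from~\cite[Proposition~2.2]{Leeb},
\cite[\S\,4.3]{Monod} and~\cite[\S\S\,3--4]{CM} into one construction, which gives both $X'$ and its
boundary-minimality. Proving uniqueness by showing that an intersection of factors is a factor is the strategy
of~\cite{FL}. Affine Busemann functions and their detection by averaging come from~\cite{AB}, and a flat half-strip
lemma related to Lemma~\ref{lem:flat} is~\cite[Lemma~2.2]{CMb}. Section~\ref{sec:dense} and~\S\,\ref{sec:td} are
shortened versions of arguments in~\cite{CM}, \cite{CMd} and~\cite{CapraceTD}. To our knowledge, the proofs of
Theorems~\ref{thm:symmetric} and~\ref{thm:deRham} are new.

\setcounter{tocdepth}{1}
\tableofcontents

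%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation and preliminaries}\label{sec:notation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout, $X$ is a proper \cat space with a base-point $o$, and~\cite{BH} is our general reference. The group
$\Isom(X)$ carries the compact-open topology; it is locally compact, second countable and acts properly. The boundary
$\bd X$ is compact for the cone topology. Its dimension refers instead to the Tits angle: it is the supremum of the
topological dimensions of the subsets that are compact for this metric~\cite[Theorem~A]{Kleiner}.

A \textbf{subspace} is a non-empty closed convex subset $Y\se X$. It contains the rays from its points to the points
of $\bd Y$, and it is bounded if and only if $\bd Y$ is empty. The function $d(\cdot,Y)$ is convex, and subspaces at
finite Hausdorff distance have the same boundary. Convex functions are understood to be continuous. A function is
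\textbf{affine} if it is so along every geodesic.

A convex function bounded above on a ray is non-increasing along it. If it is bounded above on every ray, its non-empty
sublevel sets therefore have full boundary. Hence:
\begin{equation}\label{eq:constant}
\parbox{0.8\linewidth}{\itshape On a boundary-minimal space, a convex function that is bounded above on each ray is constant.}
\end{equation}

There is a unique splitting $X=\RR^n\times X_0$ such that $X_0$ does not split off a line, and every isometry respects
it. The isometries with constant displacement, called \textbf{Clifford translations}, are exactly the translations of
the factor $\RR^n$; see~\cite[II.6.15]{BH}. If $n=0$, we say that $X$ has \textbf{no Euclidean factor}.

\medskip

Call a continuous function $F$ \textbf{strongly convex} if $t\mapsto F(c(t))-t^2$ is convex for every unit speed
geodesic $c$. The \cat inequality says that each $d^2(\cdot,z)$ is strongly convex. A strongly convex function tends to
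infinity at infinity, so it has a minimiser $x$. Along a geodesic issuing from $x$, the convex function $F(c(t))-t^2$
has non-negative initial slope. Thus
\begin{equation}\label{eq:strong}
F(z)\ \geq\ F(x)+d^2(x,z)\qquad\text{for all } z\in X.
\end{equation}

The \textbf{Busemann function} of a ray $r$ is the convex $1$-Lipschitz function
\begin{equation}\label{eq:Busemann}
b_r(z)\ =\ \lim_{t\to\infty}\big(d(z,r(t))-t\big)\ =\ \lim_{t\to\infty}\frac{d^2(z,r(t))-t^2}{2t}.
\end{equation}
The last numerator is convex in $t$, so its slopes are at most its asymptotic slope $2b_r(z)$. This gives
\begin{equation}\label{eq:variation}
d^2(z,r(t))\ \leq\ d^2(z,r(0))+t^2+2t\,b_r(z)\qquad\text{for all } t\geq 0.
\end{equation}
Up to an additive constant, $b_r$ depends only on $\xi=r(\infty)$. We write $b_\xi$ when $r(0)=o$; then $b_\xi(z)$ is
continuous in $\xi$.

A function $f$ is \textbf{quasi-invariant} under a group $H$ if $f\circ h-f$ is constant for each $h\in H$. These
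constants define a homomorphism $H\to\RR$. For example, $b_\xi$ is quasi-invariant under the stabiliser of $\xi$.

\medskip

Here are the three outside results that we use.
\begin{itemize}
\item[(A)] \emph{If a complete finite-dimensional {\upshape CAT(1)} space is contained in the closed ball of radius
$\pi/2$ around one of its points, then its isometry group has a fixed point}
(Balser--Lytchak~\cite[Proposition~1.4]{BL}).

\item[(B)] \emph{If $\Isom(X)$ acts cocompactly, then $\bd X$ has finite dimension}
(Kleiner~\cite[Theorem~C]{Kleiner}).

\item[(C)] \emph{A connected locally compact group is a Lie group modulo some compact normal subgroup. In a totally
disconnected one, the compact open subgroups form a basis of identity neighbourhoods}
(Gleason--Yamabe and van Dantzig, see~\cite{MZ}).
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Convex subspaces with prescribed boundary}\label{sec:cores}
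%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Cores}
Given $A\se\bd X$, an \textbf{$A$-core} is a boundary-minimal subspace with boundary $A$. When $A$ is empty, the cores
are the points.

\begin{prop}\label{prop:split}
If $Y$ is an $A$-core, then the union $U$ of all $A$-cores is a subspace. It splits as $U=Y\times C$, and the
$A$-cores are the fibres $Y\times\{c\}$.
\end{prop}

Thus the $A$-cores form a proper \cat space $C$, on which the stabiliser of $A$ acts by isometries.

\begin{proof}
Let $Y_1,Y_2$ be cores. By~\eqref{eq:constant}, the distance to either is constant on the other, say equal to
$\delta$. By the Sandwich Lemma~\cite[II.2.12]{BH}, they are the two ends of a convex subset isometric to
$Y_1\times[0,\delta]$. The intermediate slices are cores too, so $U$ is convex. Moreover, distinct cores are disjoint,
and the projection $q\colon Y_1\to Y_2$ is an isometry satisfying
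\begin{equation}\label{eq:sandwich}
d^2(y_1,y_2)=d^2(qy_1,y_2)+\delta^2\qquad(y_i\in Y_i).
\end{equation}

Let $p\colon X\to Y$ be the projection and consider the isometry $\vartheta=p\circ q\circ(p|_{Y_1})\inv$ of $Y$. Since
$p$ is $1$-Lipschitz, \eqref{eq:sandwich} gives $d^2(u,\vartheta v)\leq d^2(u,v)+\delta^2$ for $u,v\in Y$. By induction,
$d(u,\vartheta^k u)\leq\delta\sqrt k$. The case $k=1$ and~\eqref{eq:constant} show that $\vartheta$ is a Clifford
translation. Its orbits grow sublinearly, so it is trivial.

Now~\eqref{eq:sandwich} reads $d^2(y_1,y_2)=d^2(py_1,py_2)+d^2(Y_1,Y_2)$, which is the required splitting. Finally, the
closure of $U$ is the product of $Y$ with the completion of $C$. All its $Y$-fibres are cores, so $U$ is closed.
\end{proof}

The next lemma is the only place where dimension plays a role.

\begin{lem}\label{lem:exist}
Assume that $\bd X$ has finite dimension. Let $W$ be a subspace whose boundary $A$ is invariant under a group of
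isometries with no fixed point in $\bd X$. Then some ball meets all subspaces $Y\se W$ with $\bd Y=A$, and $W$ contains
an $A$-core.
\end{lem}

\begin{proof}
If there is no such ball, we find subspaces $Y_k\se W$ with boundary $A$ such that the projections $x_k$ of $o$ to $Y_k$
converge to some $\xi\in A$. Given $\eta\in A$, choose $y_k\in Y_k\setminus\{x_k\}$ converging to $\eta$. The triangle
$(o,x_k,y_k)$ has angle at least $\pi/2$ at $x_k$, so its comparison angle at $o$ is at most $\pi/2$. Hence the Tits
angle between $\xi$ and $\eta$ is at most $\pi/2$, see~\cite[II.9.16]{BH}. As $A=\bd W$ is a complete CAT(1)
space~\cite[II.9.13]{BH}, result~(A) provides a fixed point in $A$, contrary to the assumption.

By compactness, any chain of subspaces of $W$ with boundary $A$ now has a common point. Its intersection contains the
rays from that point to $A$. Zorn's lemma yields a core.
\end{proof}

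%================================================================================
\subsection{The canonical minimal subspace}
Let $H<\Isom(X)$. By an \textbf{$H$-hull} we mean the closed convex hull of an $H$-orbit. Closed neighbourhoods of an
$H$-hull are convex and invariant, so any two $H$-hulls are at finite Hausdorff distance. Their common boundary is
denoted by $\Delta H$. It increases with $H$ and is preserved by the normaliser of $H$.

\begin{prop}\label{prop:canonical}
Assume that $\bd X$ has finite dimension and contains no $H$-fixed point. Then the $H$-invariant $\Delta H$-cores form a
non-empty compact convex subset $C^H$ of the space $C$ of all $\Delta H$-cores. They are exactly the minimal
$H$-invariant subspaces of $X$.
\end{prop}

We denote by $X_H$ the core given by the circumcentre of $C^H$. It is boundary-minimal, $H$ acts minimally on it, and it
is preserved by the normaliser of $H$ in $\Isom(X)$.

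\begin{proof}
By Lemma~\ref{lem:exist}, the cores contained in a given $H$-hull form a non-empty bounded subset of $C$. This subset is
closed, convex and $H$-invariant, so its circumcentre is an invariant core. Thus every invariant subspace contains an
invariant core. Since no core contains another, the second assertion follows.

The set $C^H$ is closed and convex. If it were unbounded, it would contain a ray $c$. Projections between invariant cores
are equivariant isometries. Therefore each $h\in H$ would have constant displacement along a ray
$t\mapsto(y,c(t))$ of $Y\times C$, and $H$ would fix its endpoint.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Product decompositions of the space}\label{sec:deRham}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Affine Busemann functions}

\begin{lem}\label{lem:flat}
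If $X$ is boundary-minimal and has no Euclidean factor, then none of its Busemann functions is affine.
\end{lem}

\begin{proof}
Suppose that $b=b_\xi$ is affine. Let $\tau x$ be the point at distance $1$ from $x$ on the ray $[x,\xi)$, so that
$b(\tau x)=b(x)-1$. The function $F(z)=d^2(z,\tau x)-2b(z)$ is strongly convex. It is minimal at $x$ since, with
$s=d(z,\tau x)$,
$$F(z)\ \geq\ s^2-2s-2b(\tau x)\ \geq\ -1-2b(\tau x)\ =\ F(x).$$
Thus~\eqref{eq:strong} gives
$$d^2(z,\tau x)\ \geq\ d^2(z,x)+1+2\big(b(z)-b(x)\big)\qquad\text{for all } x,z\in X.$$
Applying this twice, we find
$$d^2(\tau y,\tau x)\ \geq\ d^2(x,\tau y)-1+2\big(b(y)-b(x)\big)\ \geq\ d^2(x,y).$$
The reverse inequality holds because the distance between asymptotic rays does not increase. So $\tau$ is an isometric
embedding and $\tau(X)$ is a subspace. Every point is within distance $1$ of this subspace, whence $\tau(X)=X$ by
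boundary-minimality. Then $\tau$ is a non-trivial Clifford translation, a contradiction.
\end{proof}

%================================================================================
\subsection{Comparing two splittings}
We identify each factor of a splitting with its fibre through $o$. Recall that the components of a geodesic in a
product are geodesics of constant speed~\cite[I.5.3]{BH}. It follows that if $Y_0\se Y$ has full boundary, then so
does $Y_0\times Y'\se Y\times Y'$. Factors of boundary-minimal spaces are therefore boundary-minimal.

\begin{lem}\label{lem:refine}
Let $X$ be boundary-minimal with no Euclidean factor. Given two splittings $X=Y\times Y'=Z\times Z'$, we have
$Y=(Y\cap Z)\times(Y\cap Z')$ inside $Z\times Z'$.
\end{lem}

\begin{proof}
Let $P$ denote the right hand side. Consider a ray $r$ in $Y$ issuing from $o$ and write
$r(t)=(r_1(\alpha t),r_2(\beta t))$ in $Z\times Z'$. By~\eqref{eq:Busemann},
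$$b_r=\alpha\, b_{r_1}+\beta\, b_{r_2},$$
where $b_{r_1}$ and $b_{r_2}$ factor through the projections to $Z$ and $Z'$. Terms with zero coefficient are omitted,
here and below.

We claim that $r$ lies in $P$. Assume $\alpha>0$. The function $b_r$ vanishes on $Y'$, so its convex summand $b_{r_1}$ is
affine on $Y'$. Now write $r_1(t)=(s(\gamma t),s'(\gamma' t))$ in $Y\times Y'$, so that
$b_{r_1}=\gamma\, b_s+\gamma'\, b_{s'}$. Since $b_s$ vanishes on $Y'$, the function $\gamma' b_{s'}$ is affine on $Y'$.
It factors through the projection to $Y'$, so it is affine on $X$. Lemma~\ref{lem:flat} forces $\gamma'=0$, which means
that $r_1$ lies in $Y$. The same applies to $r_2$, and the claim follows.

The subspace $P\cap Y$ thus has full boundary in $Y$, and hence $Y\se P$.

Conversely, let $x=(z,z')\in P$. For any $w\in Y'$, computing first in $Z\times Z'$ and then in $Y\times Y'$ gives
$$d^2(x,w)\ =\ d^2(z,w)+d^2(z',w)-d^2(o,w)\ =\ d^2(z,o)+d^2(z',o)+d^2(o,w).$$
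So the projection of $x$ to $Y'$ is $o$; in other words, $x\in Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deRham}]
Assume first that $X$ has no Euclidean factor. Its non-trivial factors are boundary-minimal, hence unbounded. A
splitting with $m$ such factors provides $m$ points at mutual distance $\sqrt2$ in the unit ball around $o$. So $m$ is
bounded, and a splitting with $m$ maximal has irreducible factors $Z_1,\ldots,Z_m$.

Let $X=\prod_j W_j$ be another splitting into non-trivial irreducible factors. By Lemma~\ref{lem:refine}, each $Z_i$ lies
either in $W_j$ or in $\prod_{k\neq j}W_k$. The latter cannot hold for all $j$, so $Z_i\se W_j$ for some $j$. By symmetry
$W_j$ lies in some $Z_k$, and therefore $Z_i=W_j$. The index $j$ is determined by $\bd Z_i=\bd W_j$ and thus does not
depend on the base-point. Hence the two splittings have the same fibres through every point.

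In particular, an isometry $g$ maps the $Z_i$-fibres to the $Z_{\sigma(i)}$-fibres for some permutation $\sigma$. Two
points have the same $i$-th coordinate exactly when they are linked by a chain of fibres of the other factors. So the
$\sigma(i)$-th coordinate of $gx$ depends only on the $i$-th coordinate of $x$, as required.

In general, apply the above to $X_0$ in the canonical splitting $X=\RR^n\times X_0$. Any splitting as in the statement
refines this one. Indeed, the rays in a Euclidean factor have affine Busemann functions, while
$Z_1\times\cdots\times Z_m$ has none, by Lemma~\ref{lem:flat} applied to each $Z_i$ and~\eqref{eq:Busemann}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Geometrically dense subgroups}\label{sec:dense}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, $X$ and $H$ are as in Theorem~\ref{thm:dense}. Then $X=X_H$ is boundary-minimal and has no Euclidean
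factor. In particular $\bd X$ is non-empty, $H$ is infinite and Lemma~\ref{lem:flat} applies.

We shall use twice the following remark. Let $f_\omega$ be convex $1$-Lipschitz functions vanishing at $o$, with
$f_\omega(x)$ continuous in $\omega$, and let $\mu$ be a probability measure on the parameters. Then:
\begin{equation}\label{eq:average}
\text{\itshape If $\textstyle\int f_\omega\,d\mu(\omega)$ is constant, then $f_\omega$ is affine for all $\omega$ in the support of $\mu$.}
\end{equation}
Indeed, if $m$ is the midpoint of $[x,y]$, then $f_\omega(x)+f_\omega(y)-2f_\omega(m)$ is a continuous non-negative
function of $\omega$ with integral zero.

%================================================================================
\subsection{Normal subgroups}

\begin{prop}\label{prop:normal}
Let $N\lhd H$ be non-trivial.
\begin{enumerate}
\item $N$ acts minimally and has trivial centraliser in $\Isom(X)$.\label{pt:min}
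\item Every $N$-quasi-invariant convex function on $X$ is constant.\label{pt:quasi}
\item $N$ preserves no probability measure on $\bd X$.\label{pt:measure}
\end{enumerate}
In particular, $N$ is geometrically dense and is not amenable.
\end{prop}

\begin{proof}
\eqref{pt:min}~Let $W$ be any $N$-hull. Its boundary $\Delta N$ is $H$-invariant, so $W$ contains a $\Delta N$-core $Y$ by
Lemma~\ref{lem:exist}. The union of all these cores is $H$-invariant, whence $X=Y\times C$ by
Proposition~\ref{prop:split}. If $Y$ were a point, $W$ would be bounded. The fixed point set of $N$ would then be an
$H$-invariant subspace, forcing $N=1$. Hence $C$ is a point by irreducibility, and $W=X$. This proves minimality.

The displacement function of an isometry centralising $N$ is convex and $N$-invariant. It is therefore constant, and the
isometry is trivial since there is no Euclidean factor.

\smallskip\noindent
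\eqref{pt:quasi}~By~\eqref{pt:min}, the derived group $[N,N]$ is non-trivial. It is normal in $H$, so it acts minimally.
It also preserves the sublevel sets of any $N$-quasi-invariant function.

\smallskip\noindent
\eqref{pt:measure}~If $N$ preserves $\mu$, then $\int b_\xi\,d\mu(\xi)$ is convex and $N$-quasi-invariant, hence constant.
By~\eqref{eq:average} some $b_\xi$ is affine, contradicting Lemma~\ref{lem:flat}.
\end{proof}

\begin{cor}\label{cor:Lie}
If $H$ is closed and not totally disconnected, then it is an almost connected, centre-free, non-compact simple Lie group.
\end{cor}

\begin{proof}
The identity component $S$ of $H$ is geometrically dense. By Proposition~\ref{prop:normal} applied to $S$, it has no
non-trivial compact or soluble normal subgroup, and no two of its non-trivial normal subgroups commute. So $S$ is a Lie
group by~(C), and it is non-compact, centre-free and simple. Its centraliser being trivial, $H$ is centre-free and $H/S$
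embeds in the finite group $\mathrm{Out}(S)$.
\end{proof}

%================================================================================
\subsection{Ascending subgroups and lattices}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
\eqref{pt:alg}~In view of Proposition~\ref{prop:normal}, only irreducibility remains. A finite index subgroup $H_0<H$
contains a non-trivial normal subgroup of $H$ and is thus geometrically dense. Any non-trivial direct factor of $H_0$
therefore has trivial centraliser, so its complement is trivial.

\smallskip\noindent
\eqref{pt:asc}~Let $(N_\gamma)$ be an ascending chain from $N_0\neq1$ to $H$. Let $\alpha$ be the least ordinal such that
$N_\alpha$ fixes no point of $\bd X$, and set $A=\Delta N_\alpha$.

We show by induction that $\Delta N_\gamma=A$ for all $\gamma\geq\alpha$. It is enough to find an $N_\gamma$-invariant
$A$-core. If $\gamma=\beta+1$ with $\beta\geq\alpha$, take $X_{N_\beta}$. If $\gamma>\alpha$ is a limit, take a common
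point of the nested non-empty compact sets $C^{N_\beta}$, $\alpha\leq\beta<\gamma$, of Proposition~\ref{prop:canonical}.

It follows that $A=\Delta H=\bd X$. By boundary-minimality every $N_\alpha$-hull is $X$, so $N_\alpha$ is geometrically
dense. Now $\alpha$ is not a successor by Proposition~\ref{prop:normal}, and it is not a limit by compactness of $\bd X$.
Thus $\alpha=0$.

\smallskip\noindent
\eqref{pt:lat}~Let $\Gamma<H$ be such a subgroup and let $f$ be a $\Gamma$-quasi-invariant convex $1$-Lipschitz function.
The function
$$x\ \longmapsto\ \int_{H/\Gamma}\big(f(h\inv x)-f(h\inv o)\big)\,d(h\Gamma)$$
is convex and $H$-quasi-invariant, hence constant. The invariant measure has full support, so $f$ is affine
by~\eqref{eq:average}. Lemma~\ref{lem:flat} now shows that $\Gamma$ fixes no point at infinity.

Suppose that $\Gamma$ preserves a subspace $Y$ and that $x\notin Y$. Choose $0<c<d(x,Y)$. Then
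$f=\max\{d(\cdot,Y),c\}$ is not affine on a segment from $x$ to $Y$, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Product decompositions of the group}\label{sec:group}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Theorem~\ref{thm:main} and Addendum~\ref{addendum}]
Let $X'=X_{\Isom(X)}$, as provided by Proposition~\ref{prop:canonical}. This space is boundary-minimal and $G=\Isom(X')$
is geometrically dense on it. Write $X'=\RR^n\times Z_1\times\cdots\times Z_m$ as in Theorem~\ref{thm:deRham} and set
$$E=\Isom(\RR^n),\qquad G_i=\Isom(Z_i),\qquad G^*=E\times G_1\times\cdots\times G_m.$$
Then $G^*$ is the kernel of the action of $G$ on the closed sets $\bd Z_1,\ldots,\bd Z_m$. It is closed and of finite index,
hence open.

\medskip\noindent\emph{The factors.}
We check that $G_1$, say, is geometrically dense on $Z_1$. Identify with $Z_1$ the $k$ factors isometric to it. Then $G$
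acts on $Z_1^k$ through $G_1^k\rtimes\mathrm{Sym}(k)$. If $G_1$ preserves a subspace $W\se Z_1$, then $G$ preserves the
product of $W^k$ with the remaining factors, so $W=Z_1$. If $G_1$ fixed the endpoint of a ray, then $G$ would fix the
endpoint of the corresponding diagonal ray in $Z_1^k$.

Corollary~\ref{cor:Lie} now sorts the $G_i$ into simple Lie groups $S_1,\ldots,S_p$ and totally disconnected groups
$D_1,\ldots,D_q$. This proves~\eqref{eq:group} and the Addendum. The last paragraph of Theorem~\ref{thm:main} follows from
Theorem~\ref{thm:dense}.

\medskip
For the two remaining points, let $T\lhd G$ be the group of translations of $\RR^n$. Observe that \emph{every non-trivial
subnormal subgroup $N$ of $E$ meets $T$ non-trivially}. Indeed, if $g\in N$ has linear part $L\neq1$, take iterated
commutators of $g$ with the translation by a vector $v\neq Lv$. They are the translations by $(L-1)^kv$. These are
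non-trivial since $L$ is orthogonal, and they lie in $N$ for $k$ large.

\medskip\noindent\emph{Direct factors of $G^*$.}
Let $G^*=H\times H'$. In each of $E,G_1,\ldots,G_m$, the images of $H$ and $H'$ are commuting normal subgroups that
generate. We claim that one of them is trivial. For $G_i$, this is Proposition~\ref{prop:normal}. In $E$, a non-trivial
normal subgroup contains a spanning set of translations, so its centraliser lies in $T$. If both images were non-trivial,
they would both lie in $T\neq E$. This proves the claim. Thus $H$ and $H'$ are contained in complementary subproducts, and
are equal to them because $HH'=G^*$.

\medskip\noindent\emph{The subgroup $G^*$ is characteristic.}
Let $\mathcal N$ be the family of infinite subnormal subgroups of $G$ that have no non-trivial Abelian normal subgroup. It
contains every $G_i$ and is preserved by all automorphisms of $G$. So it suffices to show that $g\notin G^*$ if and only if
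some $N\in\mathcal N$ commutes with $gNg\inv$.

If $g\notin G^*$, one of the $G_i$ will do. Suppose that $g\in G^*$ and that $N$ is such a group. The image of $N\cap G^*$
in $G_i$ is subnormal and commutes with one of its conjugates, so it is trivial by Theorem~\ref{thm:dense}. Hence
$N\cap G^*$ is an infinite subnormal subgroup of $E$. Then $N\cap T$ is a non-trivial Abelian normal subgroup of $N$, which
is absurd.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cocompact spaces with extensible geodesics}\label{sec:complete}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A cocompact action on a geodesically complete \cat space is minimal. Indeed, the distance to an invariant subspace is
convex and bounded, hence constant on every line.

%================================================================================
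\subsection{Actions of semi-simple Lie groups}
Let $S$ and $X$ be as in Theorem~\ref{thm:symmetric}. We use the following classical facts, for which
see~\cite[Chapters~IV--VI and~IX]{Helgason}. Let $\theta$ be a Cartan involution of $S$, with fixed group $K$ and with
$(-1)$-eigenspace $\pp$ in the Lie algebra $\mathfrak s$.
\begin{itemize}
\item[---] $K$ is a maximal compact subgroup and $V\mapsto\exp(V)K$ is a diffeomorphism $\pp\to S/K$.

\item[---] There are decompositions $S=ANK=KA^+K$, where $AN$ is a connected Lie subgroup and $A^+\se A$ is a closed Weyl
chamber. For each $s\in AN$, the set $\{a\inv sa : a\in A^+\}$ is relatively compact.

\item[---] Any $K$-invariant positive definite quadratic form $Q$ on $\pp$ makes $S/K$ a Riemannian symmetric space of
non-compact type, in which $\exp(V)K$ is at distance $Q(V)^{1/2}$ from $K$.
\end{itemize}

Orbit maps are only assumed continuous, so we first select a good orbit. This is done by the usual smoothing with centres
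of mass (compare~\cite{Karcher}).

\begin{lem}\label{lem:Lipschitz}
There is $x\in X$ such that $d(\exp(tV)x,x)=O(|t|)$ as $t\to0$, for every $V\in\mathfrak s$.
\end{lem}

\begin{proof}
Let $\varphi\geq0$ be a smooth compactly supported function on $S$ with integral $1$ for a left Haar measure. For $h\in S$,
the function
$$F_h(z)=\int_S\varphi(h\inv g)\,d^2(z,go)\,dg$$
is strongly convex and equals $F_1(h\inv z)$. Let $x$ be the minimiser of $F_1$; then $hx$ is that of $F_h$. Adding the
inequalities~\eqref{eq:strong} for $F_1$ and $F_h$, we get
$$2\,d^2(hx,x)\ \leq\ \int_S\big(\varphi(g)-\varphi(h\inv g)\big)\big(d^2(hx,go)-d^2(x,go)\big)\,dg.$$
Let $h=\exp(tV)$ with $|t|\leq1$. The first factor is uniformly $O(|t|)$ and vanishes outside a fixed compact set. On that
set, the second factor is bounded by a constant times $d(hx,x)$.
\end{proof}

\begin{lem}\label{lem:flow}
For any Busemann function $b$ on $X$ there is $V\in\mathfrak s$ such that $b(\exp(tV)z)=b(z)-t$ for all $z\in X$ and
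$t\in\RR$.
\end{lem}

\begin{proof}
Let $\xi$ be the centre of $b$. By cocompactness and the decomposition $S=KA^+K$, we have $\xi=\lim k_ja_jo$ with
$a_j\in A^+$ and $k_j\to k$ in $K$. Thus $a_jo\to k\inv\xi$. For $s\in AN$, the distances
$d(sa_jo,a_jo)=d(a_j\inv sa_jo,o)$ are bounded, so $s$ fixes $k\inv\xi$.

Hence $b$ is quasi-invariant under the connected Lie group $R=kANk\inv$. It is not invariant, since $R$ acts cocompactly and
$b$ is unbounded. The associated continuous homomorphism $R\to\RR$ is therefore non-trivial on some one-parameter subgroup,
which we rescale.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symmetric}]
Let $x$ be as in Lemma~\ref{lem:Lipschitz}; its orbit is closed by properness. Suppose that some point $y$ is at distance
$\delta>0$ from $Sx$. After translating $y$, we may assume $d(x,y)=\delta$. Extend $[x,y]$ to a ray $r$, so that $r(0)=x$
and $r(\delta)=y$. Let $V$ be given by Lemma~\ref{lem:flow} for $b_r$, and put $x_t=\exp(tV)x$. By~\eqref{eq:variation},
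$$\delta^2\ \leq\ d^2(x_t,y)\ \leq\ d^2(x_t,x)+\delta^2-2\delta t\ =\ \delta^2-2\delta t+O(t^2).$$
This fails for small $t>0$. Thus $S$ is transitive.

\medskip
We turn to the metric. Choose the base-point $o$ fixed by $K$. Its stabiliser is compact, hence equal to $K$. So
$V\mapsto\exp(V)o$ is a continuous bijection $\pp\to X$. The function
$$Q(V)=d^2(o,\exp(V)o)$$
on $\pp$ is continuous, even, $K$-invariant and positive away from $0$. By $S$-invariance of $d$, all that remains is to
prove that $Q$ is a quadratic form.

Consider the map $\iota\colon go\mapsto\theta(g)o$. It sends a pair $(go,\,g\exp(V)o)$ to
$(\theta(g)o,\,\theta(g)\exp(-V)o)$. Since $Q$ is even, $\iota$ is an isometry. It exchanges $\exp(V)o$ and $\exp(-V)o$, so
its only fixed point is $o$, and the midpoint of these two points must be $o$. Translating, we see that $\exp(tV)o$ is the
midpoint of the points $\exp((t\pm s)V)o$ for all $s,t$. By continuity, $t\mapsto\exp(tV)o$ is a geodesic of constant
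speed. In particular $Q(tV)=t^2Q(V)$.

Given $V,W\in\pp$, we have $\exp(-tV)\exp(tW)K=\exp(U_t)K$ with $U_t=t(W-V)+O(t^2)$ in $\pp$. Therefore
$$t^{-2}\,d^2\big(\exp(tV)o,\exp(tW)o\big)\ =\ Q(U_t/t)\ \longrightarrow\ Q(W-V)\qquad(t\to0).$$
Apply the \cat inequality to the point $\exp(tW)o$ and the segment joining the points $\exp(\pm tV)o$. In the limit,
$$2Q(V)+2Q(W)\ \leq\ Q(W+V)+Q(W-V).$$
Replacing $(V,W)$ by $(W-V,W+V)$ reverses this inequality. So the continuous function $Q$ satisfies the parallelogram law,
and it is a quadratic form.
\end{proof}

%================================================================================
\subsection{Actions of totally disconnected groups}\label{sec:td}

\begin{prop}\label{prop:td}
Let $Y$ be a geodesically complete proper \cat space, and let $D<\Isom(Y)$ be closed, totally disconnected and cocompact.
\begin{enumerate}
\item The elements of $D$ fixing a given ball pointwise form an open subgroup.\label{pt:open}
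\item Every element of $D$ is semi-simple.\label{pt:ss}
\item The points of a ball have only finitely many distinct stabilisers in $D$.\label{pt:finite}
\end{enumerate}
\end{prop}

\begin{proof}
\eqref{pt:open}~By~(C), there is a decreasing sequence of compact open subgroups forming a basis at the identity. Let
$F_1\se F_2\se\cdots$ be their fixed point sets. The union of the $F_k$ is the set of points with open stabiliser. It is
non-empty, convex and invariant, hence dense. So $d(\cdot,F_k)$ decreases to zero, uniformly on balls by Dini's theorem.

Given $R$, choose $k$ with $d(\cdot,F_k)<1$ on the closed ball $B(o,R+1)$. Suppose that $y\in B(o,R)$ is not in $F_k$.
Prolong the shortest segment from $F_k$ to $y$ by length $1$ beyond $y$. The convex function $d(\cdot,F_k)$ has slope $1$ on
that segment, so it exceeds $1$ at the new endpoint. This is a contradiction, and thus $B(o,R)\se F_k$.

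\smallskip\noindent
\eqref{pt:ss}~Let $g\in D$ and let $d(gy_k,y_k)$ tend to the infimum $\ell$ of the displacement. Passing to a subsequence,
we find $h_k\in D$ such that $h_ky_k$ converges to some $y$. Then $d(h_kgh_k\inv y,y)\to\ell$. By~\eqref{pt:open} and
properness, the orbit $Dy$ meets each ball in a finite set. So the last sequence is eventually equal to $\ell$, and the
infimum is attained at $h_k\inv y$.

\smallskip\noindent
\eqref{pt:finite}~Let $U$ be the open subgroup fixing the ball $B$ pointwise. The elements fixing some point of $B$ lie in a
compact set, hence in finitely many cosets of $U$. Each stabiliser $D_y$ with $y\in B$ is a union of some of these cosets.
\end{proof}

\begin{proof}[End of proof of Theorem~\ref{thm:complete}]
By~(B), Theorem~\ref{thm:main} and Addendum~\ref{addendum} apply, and $X'=X$ by minimality. Set $M=\prod_i X_i$ and
$Y=\prod_j Y_j$. No $X_i$ is isometric to a $Y_j$, so all isometries preserve the splitting $X=M\times\RR^n\times Y$.

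Factors of $X$ are geodesically complete, and $G^*$ is cocompact since it has finite index. The identity component of $S_i$
thus acts cocompactly on $X_i$. By Theorem~\ref{thm:symmetric}, each $X_i$, and hence $M$, is a symmetric space of
non-compact type.

The group $\Isom(Y)$ is cocompact. It contains $\prod_jD_j$ as an open subgroup and is therefore totally disconnected.
Proposition~\ref{prop:td} shows that its elements are semi-simple and that the points of a bounded set are supported by
finitely many cells. The cells are convex, being fixed point sets, and they are equivariant by definition.
\end{proof}

\begin{remark}\label{rem:cells}
The local finiteness just proved is the one established in Proposition~6.5 of~\cite{CM}. One cannot ask that each point
\emph{belong} to only finitely many cells.

Consider the bipartite metric tree in which each vertex has one edge of each of the lengths $1$, $2$ and $3$, except that
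vertices of the first type have two edges of length $2$. Its isometry group $D$ has two orbits of vertices and three orbits
of edges. It fixes no end, since a fixed end gives an equivariant bijection between vertices and edges. From a vertex $u$ of
the first type, follow the edge of length $1$ and then the edge of length $2$, to reach a vertex $u'$. The map $u\mapsto u'$
is onto and two-to-one, and $D_u$ has index $2$ in $D_{u'}$. A vertex of the first type therefore lies in the cells
supporting all its iterated preimages, and infinitely many of these cells are distinct.
\end{remark}

%=========================================================================================================
\end{document}
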